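\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\msdeg}{\mathsf{deg}}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
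\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Definition}{Definition}

\begin{document}

\title[Commuting pairs and elementary abelian Lie algebras]{Commuting Pairs and the Connectedness of Varieties of Elementary Abelian Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\fg,[p])$ be a restricted Lie algebra with center $C(\fg)$ over an algebraically closed field of characteristic $p\ge5$. We give a short proof of the theorem of Chang and Farnsteiner that the variety $\EE(2,\fg/C(\fg))$ of two-dimensional elementary abelian subalgebras is connected. Starting from an extremal element, we construct in every Lie algebra of dimension at least $4$ two independent commuting elements whose adjoint maps have cube zero. Every point of the variety can be moved to their span along at most four rational curves.
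\end{abstract}

\maketitle

\section*{Introduction}
Many properties of the modules of a restricted Lie algebra $(\fg,[p])$ can be tested on its \emph{elementary abelian} subalgebras, that is, on the abelian subalgebras contained in the nullcone
\[ V(\fg):=\{x\in\fg \ ; \ x^{[p]}=0\}. \]
Those of dimension $r$ form a closed subset $\EE(r,\fg)$ of the Grassmannian $\Gr_r(\fg)$, introduced by Carlson, Friedlander and Pevtsova \cite{CFP}. By a theorem of Carlson \cite{Ca}, the variety $\EE(1,\fg)$ is always connected. The variety $\EE(2,\fg)$ need not be, but Chang and Farnsteiner \cite{CF21} showed that it becomes so once the center $C(\fg)$ is factored out:

\begin{thmA} For $p\ge5$, the variety $\EE(2,\fg/C(\fg))$ is connected for every restricted Lie algebra $(\fg,[p])$. \end{thmA}

\noindent
Their application concerns the degree functions $\msdeg^j_M$ on $\EE(2,\fg)$, whose definition is recalled in Section \ref{S:Deg}:

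\begin{thmB} Let $p\ge5$ and $\dim V(C(\fg))\ne1$. Then every restricted $\fg$-module $M$ of constant $j$-rank has a constant degree function $\msdeg^j_M$. \end{thmB}

The proof of Theorem A in \cite{CF21} branches according to the set of sandwich elements, those $x$ with $(\ad x)^2=0$. If this set is zero, Premet's classification of Lie algebras without strong degeneration leads to classical Lie algebras. These are treated by means of algebraic groups, using results on torsion primes \cite{LMT} and on Lie algebras of $p$-rank one \cite{CF19}. If the set is a one-dimensional ideal, the argument invokes Premet's theorem on the existence of extremal elements and Carlson's theorem. The remaining case requires a separate degeneration argument. The later paper \cite{CF22} treats unipotent Lie algebras and does not cover Theorem A.

We replace all three branches by one statement about abstract Lie algebras. An element $x\ne0$ of $\fg$ is \emph{extremal} if $[x,[x,\fg]]\subseteq kx$. Such an element belongs to
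\[ \cN_3(\fg):=\{x\in\fg \ ; \ (\ad x)^3=0\}. \]

\begin{thmC} Let $p\ge5$, and let $x$ be an extremal element of a Lie algebra $\fg$ of dimension at least $4$. Then $x$ commutes with some $y\in\cN_3(\fg)\smallsetminus kx$. \end{thmC}

\noindent
Given such a pair, we use the exponentials of $x$ to move an arbitrary plane to one containing $x$. We then repeat this with $y$ while keeping $x$ in the plane. This proves Theorem A and shows in addition that the variety is rationally chain connected.

Beyond textbook facts, the proof uses one published result, the existence of extremal elements (Theorem \ref{Pr}). It is a substantial theorem, which we do not reprove, and it is already one of the inputs of \cite{CF21}. The classification, the structure theory of algebraic groups and Carlson's theorem are no longer needed for Theorem A, and no lemma of \cite{CF21} is assumed.

Several ideas are taken from earlier work. That a commuting pair of this kind forces connectedness is the criterion \cite[(2.1.2)]{CF21}. Section \ref{S:Move} gives a shorter form of the fixed point argument behind it. Our contribution is Theorem C, which shows that the criterion always applies. Its proof uses Kostrikin's sandwich identity and the idea of his descent lemma \cite{Ko}, as well as the eigenspace decomposition attached to an extremal element \cite{CI,CIR}. We prove what we need of these.

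Theorem C is proved in Section \ref{S:Ex} and Theorem A in Section \ref{S:A}. The remaining two sections are complements. They recover the result of \cite{CF21} on Lie algebras of algebraic groups, and Theorem B.

\emph{We work over an algebraically closed field $k$ of characteristic $p\ge3$. Lie algebras and modules have finite dimension, and the empty space counts as connected.}

\section{Extremal Elements and Commuting Pairs}\label{S:Ex}
In this section $p\ge5$, and $\fg$ is a Lie algebra, not necessarily restricted. The adjoint maps of elements $a,d,h,x,y,z$ are denoted by $A,D,H,X,Y,Z$. We start from Premet's theorem, in the form in which it is quoted in \cite[(1.2.1)]{CF21}.

\subsection{Sandwich elements}

\begin{Thm}[Premet \cite{Pr1,Pr2}]\label{Pr} Every non-zero finite-dimensional Lie algebra over an algebraically closed field of characteristic $p\ge5$ contains an extremal element. \hfill$\square$ \end{Thm}

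\begin{Lem}\label{Sw1} If $X^2=0$, then $[x,\fg]\subseteq\cN_3(\fg)$. \end{Lem}

\begin{proof} For $a\in\fg$ we have $0=\ad(X^2a)=X^2A-2XAX+AX^2$, so that $XAX=0$. Hence $(XA-AX)^2=-XA^2X$ and $(XA-AX)^3=0$. \end{proof}

\noindent
We can now settle Theorem C for sandwich elements. The passage to $\fg/kx$ below also occurs in \cite[(2.4.1)]{CF21}.

\begin{Lem}\label{Sw2} Let $\dim_k\fg\ge3$. If $x\ne0$ and $X^2=0$, then $x$ commutes with some $y\in\cN_3(\fg)\smallsetminus kx$. \end{Lem}

\begin{proof} By Lemma \ref{Sw1}, any $y\in[x,\fg]\smallsetminus kx$ will do. We may thus assume that $kx$ is an ideal. Theorem \ref{Pr}, applied to $\fg/kx$, gives $d\notin kx$ with $D^2(\fg)\subseteq kd+kx$. If $[d,x]=0$, then $D^3=0$, and we take $y:=d$.

Otherwise $D^3(\fg)=kx=D(kx)$. Thus $\fg=\fh\oplus kx$, where $\fh$ is the Fitting null component of $D$, a subalgebra containing $d$. Let $\fc$ be the kernel of the action of $\fh$ on the line $kx$. Then
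\[ \fh=kd\oplus\fc, \qquad [\fh,\fh]\subseteq\fc\ne(0), \qquad D^2(\fh)\subseteq(kd+kx)\cap\fc=(0). \]
It suffices to find $y\ne0$ in $\fc\cap\cN_3(\fh)$. If $[d,\fh]\ne(0)$, Lemma \ref{Sw1} for $\fh$ provides one in $[d,\fh]$. If $[d,\fh]=(0)$, we take an extremal element of $\fc$. \end{proof}

\subsection{Eigenspace decompositions}
The next lemma is known, see \cite[\S2]{CIR}. We derive it directly from a flag of subspaces, cf.\ \cite{CI}.

\begin{Lem}\label{Gr} Suppose that $X^2(\fg)=kx\ne(0)$. There is $w\in\fg$ such that, for $h:=[x,w]$, the eigenspaces $\fg_i:=\ker(H-i)$ satisfy $\fg=\bigoplus_{i=-2}^2\fg_i$ and
\begin{enumerate}
\item $\fg_2=kx$ and $\fg_{-2}=kw$,
\item $[x,\fg_1]=(0)$ and $\fg_{-1}=[w,\fg_1]$,
\item $\fg_0=kh\oplus\fc$, where $\fc$ is the centralizer of $\{x,w\}$.
\end{enumerate} \end{Lem}

\begin{proof} Choose $w$ with $X^2w=-2x$. Then $[h,x]=2x$, whence $XH=(H-2)X$. Consider the flag $(0)=F_3\subseteq F_2\subseteq\cdots\subseteq F_{-2}=\fg$ given by
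\[ F_2:=kx, \qquad F_1:=X(\ker X^2), \qquad F_0:=X^{-1}(kx)=kh\oplus\ker X, \qquad F_{-1}:=\ker X^2. \]
We claim that $(H-i)(F_i)\subseteq F_{i+1}$ for $-2\le i\le2$. This is clear for $i=2$, and for $i=-2$ it follows from $X^2(H+2)=(H-2)X^2=0$. If $a\in\ker X$, then $Ha=X[w,a]$ and $XHa=0$, so $Ha\in F_1$. Together with $Hh=0$, this settles $i=0$. If $a\in\ker X^2$, the Leibniz rule gives
\[ 2X(H+1)a=2(H-1)Xa=X^2[w,a]\in kx, \]
which settles $i=-1$ and $i=1$.

Since $-2,\ldots,2$ are distinct in $k$, the map $H$ is diagonalizable and $F_i=\fg_i\oplus F_{i+1}$. In particular, $\fg_2=kx$, $[x,\fg_1]=(0)$ and $\dim_k\fg_{-2}=1$, while $X$ is injective on $\fg_{-1}$ and on $\fg_{-2}$. As $X$ raises eigenvalues by $2$ and $h\in\fg_0$, we may replace $w$ by its component in $\fg_{-2}$ without changing $h$. This gives (1).

Let $a\in\fg_{-1}$ and $u:=Xa\in\fg_1$. Then $[w,u]\in\fg_{-1}$ and $X[w,u]=[h,u]=Xa$. Hence $a=[w,u]$, proving (2).

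Finally, $\fg_0=kh\oplus(\fg_0\cap\ker X)$. If $c\in\fg_0\cap\ker X$, then $[c,w]\in\fg_{-2}$ and $X[c,w]=[c,h]=0$, so $c\in\fc$. Conversely, $\fc$ centralizes $x$ and $h$. This proves (3). \end{proof}

\subsection{Proof of Theorem C}
By Lemma \ref{Sw2} we may assume that $X^2\ne0$, so that Lemma \ref{Gr} applies. Note that $[\fg_i,\fg_j]\subseteq\fg_{i+j}$, the indices being read in $\FF_p$.

If $\fg_1=(0)$, then $\fg=kx\oplus kh\oplus kw\oplus\fc$. Here $\fc\ne(0)$ commutes with $x$, $h$ and $w$, and we let $y$ be an extremal element of $\fc$.

Now let $\fg_1\ne(0)$. As $[x,\fg_1]=(0)$, it suffices to find a non-zero element of $\fg_1\cap\cN_3(\fg)$. We do so in two steps.

\medskip
(a) \emph{There is $y\in\fg_1\smallsetminus\{0\}$ with $Y^3w=0$.}

\smallskip\noindent
The map $\fg_1\lra kx \ ; \ z\mapsto Z^4w$ is a quartic form, familiar from \cite{Fau}. It has a zero $z\ne0$. For $\dim_k\fg_1\ge2$ this holds because $k$ is algebraically closed, and for $\fg_1=kz$ because $Z^3w\in kz$. Put $w_i:=Z^iw$, so that $w_4=0$. If $w_3=0$, we take $y:=z$.

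Otherwise we take $y:=w_3\in\fg_1$. The element $[w_0,w_1]$ lies in $\fg_{-3}$, which is $kx$ for $p=5$ and zero for $p>5$. In either case it is annihilated by $Z$. Applying $Z,Z^2,Z^3,Z^4$ to it, we obtain
\[ [w_0,w_2]=0, \qquad [w_0,w_3]+[w_1,w_2]=0, \qquad 2[w_1,w_3]=0, \qquad 2[w_2,w_3]=0. \]
Thus $Yw=[w_1,w_2]$, and $y$ commutes with $w_1$ and $w_2$. Hence even $Y^2w=0$.

\medskip
(b) \emph{If $y\in\fg_1$ and $Y^3w=0$, then $Y^3=0$.}

\smallskip\noindent
Since $Y(\fg_0)\subseteq\fg_1$, $Y(\fg_1)\subseteq kx$ and $Yx=0$, only $\fg_{-1}=[w,\fg_1]$ remains to be considered. For $u\in\fg_1$ we have $Yu\in kx$ and $Y^2u=0$, so
\[ Y^3[w,u]=[Y^3w,u]+3[Y^2w,Yu]\in kXY^2w. \]
But $XY^2w=Y^2Xw=Y^2h=-Yy=0$. This completes the proof. \hfill$\square$

\begin{Remark} The bound on the dimension is sharp, as the centralizer of an extremal element $x\in\fsl(2)$ is $kx$. \end{Remark}

\section{Connectedness of $\EE(2,\fg)$}
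From now on, $(\fg,[p])$ is a restricted Lie algebra. For $\fe,\ff\in\EE(2,\fg)$ we write $\fe\sim\ff$ if both lie in the image of one morphism $\PP^1\lra\EE(2,\fg)$. For $x\in\cN_3(\fg)$ we put $\exp(x):=\id_\fg+\ad x+\frac12(\ad x)^2$.

\begin{Definition}[{\cite[\S2.3]{CF21}}] We call $(\fg,[p])$ \emph{admissible} if, for every $x\in\cN_3(\fg)$, we have $x^{[p]}=0$ and $\exp(x)$ is an automorphism of $(\fg,[p])$. \end{Definition}

\subsection{Moving planes}\label{S:Move}
The first lemma inserts an element into a plane that it normalizes. The second one produces such a plane. Both keep a prescribed vector $u$, which may be zero.

\begin{Lem}\label{M1} Let $\ff\in\EE(2,\fg)$, $u\in\ff$ and $x\in V(\fg)$ be such that $[x,\ff]\subseteq\ff$ and $[x,u]=0$. Then $\ff\sim\ff'$ for some $\ff'\in\EE(2,\fg)$ containing $u$ and $x$. \end{Lem}

\begin{proof} We may assume that $x\notin\ff$. Since $\ad x$ is nilpotent, we may also assume that $u\ne0$, and writing $\ff=ku\oplus kv$ we have $[x,v]\in ku$. Thus $\fl:=\ff\oplus kx$ is a subalgebra that centralizes $u$ and satisfies $[\fl,\fl]\subseteq ku$. As $p\ge3$, Jacobson's formula \cite[(II.1)]{SF} shows that $[p]$ is $p$-semilinear on $\fl$, and hence zero. Therefore
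\[ \PP^1\lra\EE(2,\fg) \ \ ; \ \ (s:t)\mapsto ku\oplus k(sv+tx) \]
is a morphism joining $\ff$ to $ku\oplus kx$. \end{proof}

\begin{Lem}\label{M2} Suppose that $\fg$ is admissible. Let $\fe\in\EE(2,\fg)$, $u\in\fe$ and $x\in\cN_3(\fg)$ be such that $[x,u]=0$. Then $\fe\sim\ff$ for some $\ff\in\EE(2,\fg)$ with $u\in\ff$ and $[x,\ff]\subseteq\ff$. \end{Lem}

\begin{proof} Since $\EE(2,\fg)$ is projective, the map $t\mapsto\exp(tx)(\fe)$ extends to a morphism $\gamma:\PP^1\lra\EE(2,\fg)$. For fixed $s\in k$, the relations
\[ u\in\gamma(t) \qquad\text{and}\qquad \exp(sx)(\gamma(t))=\gamma(t+s) \]
hold for all $t\in k$, and therefore also for $t=\infty$. Thus $\ff:=\gamma(\infty)$ contains $u$ and is stable under $\exp(x)-\exp(-x)=2\ad x$. \end{proof}

\subsection{Proof of Theorem A}\label{S:A}
We prove the more general form \cite[(2.4.1)]{CF21} of the theorem, with a bound on the number of curves.

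\begin{Thm}\label{Main} Let $p\ge5$, and let $\fg$ be admissible with $\EE(2,\fg)\ne\emptyset$. There is $\fe_0\in\EE(2,\fg)$ to which every point of $\EE(2,\fg)$ is joined by a chain of at most four rational curves. In particular, $\EE(2,\fg)$ is connected. \end{Thm}

\begin{proof} There are linearly independent commuting elements $x,y\in\cN_3(\fg)$. For $\dim_k\fg\ge4$ this follows from Theorem \ref{Pr} and Theorem C. For $\dim_k\fg\le3$ we have $V(\fg)\subseteq\cN_3(\fg)$, so a basis of any element of $\EE(2,\fg)$ will do. By admissibility, $x,y\in V(\fg)$.

Let $\fe\in\EE(2,\fg)$. Lemmas \ref{M2} and \ref{M1}, applied to $x$ with $u=0$, give $\fe\sim\ff\sim\fe'$ with $x\in\fe'$. Applied to $y$ with $u=x$, they give $\fe'\sim\ff'\sim\fe''$ with $x,y\in\fe''$. Hence $\fe''=kx\oplus ky=:\fe_0$. \end{proof}

\noindent
Theorem A now follows from the next lemma, which is \cite[(2.3.1)]{CF21}.

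\begin{Lem}\label{Adm} For $p\ge5$, the restricted Lie algebra $\fg/C(\fg)$ is admissible. \end{Lem}

\begin{proof} Let $\bar a=a+C(\fg)\in\cN_3(\fg/C(\fg))$ and $A:=\ad a$. Then $A^3(\fg)\subseteq C(\fg)$ and $A^4=0$. Thus $\ad a^{[p]}=A^p=0$, that is, $\bar a^{[p]}=0$.

The unipotent map $\sigma:=\sum_{n=0}^3A^n/n!$ induces $\exp(\bar a)$ on $\fg/C(\fg)$. Since $[A^ib,A^jc]=0$ whenever $i\ge3$ or $j\ge3$, the Leibniz rule yields
\[ [\sigma(b),\sigma(c)]=\sum_{i,j=0}^{2}\frac{[A^ib,A^jc]}{i!\,j!}=\sum_{n=0}^4\frac{A^n[b,c]}{n!}=\sigma([b,c]) \qquad (b,c\in\fg). \]
So $\sigma$ is an automorphism of the Lie algebra $\fg$ itself. Consequently,
\[ \ad(\sigma(b)^{[p]})=\sigma\circ(\ad b)^p\circ\sigma^{-1}=\ad(\sigma(b^{[p]})), \]
which says that $\sigma(b)^{[p]}-\sigma(b^{[p]})\in C(\fg)$. Hence $\exp(\bar a)$ respects the $p$-map. \end{proof}

\subsection{Algebraic Lie algebras}
Lemma \ref{M1} also gives a direct proof of \cite[(2.2.3)]{CF21}, which includes $p=3$ and is not needed for Theorem A. The facts on algebraic groups used here can be found in \cite{Sp}.

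\begin{Thm} If $G$ is a connected affine algebraic group and $\fg=\Lie(G)$, then $\EE(2,\fg)$ is connected. \end{Thm}

\begin{proof} Let $B$ be a Borel subgroup of $G$ and $\fb:=\Lie(B)$. Being connected, $B$ stabilizes each connected component of $\EE(2,\fg)$, and by Borel's fixed point theorem it fixes a point $\fe$ in each of them.

We claim that $\fe\subseteq\fb$. Let $G'$ be the quotient of $G$ by its unipotent radical, and let $B'$, $\fb'$, $\fe'$ be the images of $B$, $\fb$, $\fe$ in $G'$ and $\fg':=\Lie(G')$. Then $\fb$ is the preimage of $\fb'=\Lie(B')$. If the $B'$-stable space $\fe'$ is not contained in $\fb'$, it contains a root space $\fg'_{-\alpha}$, where $\alpha$ is a root of $B'$. It then contains $[\fg'_\alpha,\fg'_{-\alpha}]$, and thus an element acting on $\fg'_\alpha$ as the scalar $2$. This contradicts $\fe'\subseteq V(\fg')$.

Any two fixed points $\fe,\ff$ are therefore ideals of $\fb$, and each acts on the other by commuting nilpotent maps. Choose non-zero $u\in\fe$ and $x\in\ff$ with $[\ff,u]=(0)=[\fe,x]$. If $u$ and $x$ are independent, Lemma \ref{M1} gives $\fe\sim ku\oplus kx\sim\ff$. Otherwise $\ff=ku\oplus ky$ for some $y$, and Lemma \ref{M1}, applied to $y$, gives $\fe\sim\ff$. \end{proof}

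\section{Degree Functions}\label{S:Deg}
Let $1\le j\le p-1$. A restricted $\fg$-module $M$ has \emph{constant $j$-rank} $d$ if the operator $x_M^j$ has rank $d$ for all $x\in V(\fg)\smallsetminus\{0\}$. It then defines a morphism
\[ \varphi:\PP(V(\fg))\lra\PP({\textstyle\bigwedge^d}M) \ \ ; \ \ kx\mapsto{\textstyle\bigwedge^d}\im x_M^j. \]
For a plane $\fv\subseteq V(\fg)$, the number $\msdeg^j_M(\fv)$ is the common degree of coprime forms describing $\varphi|_{\PP(\fv)}$, see \cite{Fa}. Equivalently, it is the degree of the line bundle $\varphi^\ast\cO(1)$ on $\PP(\fv)$.

\begin{proof}[Proof of Theorem B] Let $\cX$ be the projective variety of planes $\fv\subseteq V(\fg)$ with $[\fv,\fv]\subseteq C(\fg)$. It contains $\EE(2,\fg)$. The lines $\PP(\fv)$ form a $\PP^1$-bundle over $\cX$, and the Euler characteristic of a line bundle is locally constant in a flat projective family \cite[\S5]{Mu}. Hence $\msdeg^j_M$ is locally constant on $\cX$. We now follow \cite[(4.1.2)]{CF21}. Note that $[p]$ is $p$-semilinear on $C(\fg)$, so that $V(C(\fg))$ is a subspace.

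If this subspace contains independent elements $x,y$, two applications of Lemma \ref{M1} join every point of $\EE(2,\fg)$ to $kx\oplus ky$, and we are done.

If $V(C(\fg))=(0)$, then $[p]$ is bijective on $C(\fg)$, and the projection $\pi:\fg\lra\fg/C(\fg)$ induces a morphism $\cX\lra\EE(2,\fg/C(\fg))$. Given a point $\fe$ of the target, Jacobson's formula shows that $[p]:\pi^{-1}(\fe)\lra C(\fg)$ is $p$-semilinear. Its kernel is a complement to $C(\fg)$, and is the only point of $\cX$ over $\fe$. A bijective morphism of projective varieties is a homeomorphism, so $\cX$ is connected by Theorem A. Thus $\msdeg^j_M$ is constant. \end{proof}

\end{document}
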